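\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{mathpazo}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fct}[teo]{Fact}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cx}{\mathbb C}
\newcommand{\real}{\mathbb R}
\newcommand{\rat}{\mathbb Q}
\newcommand{\integ}{\mathbb Z}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coniveau}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof that the Walker Abel--Jacobi map descends}
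\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that the Walker Abel--Jacobi map of a complex projective manifold descends to every field of definition. Their proofs start from the corresponding theorem for Griffiths' Abel--Jacobi map on algebraically trivial cycles. We prove the two theorems together by one short argument. Every algebraically trivial cycle is the push-forward of a divisor, and density of torsion points then shows that the kernels of both maps are preserved by automorphisms of $\cx$. The descent follows by taking quotients of a Picard variety. We also construct the Walker map directly, by integration over chains.
\end{abstract}

\maketitle

Let $X$ be a complex projective manifold, and let $\A^p(X)\subseteq \CH^p(X)$ be the group of algebraically trivial cycle classes of codimension $p$. Write $M_\tau$ for the quotient of an abelian group $M$ by its torsion, and set $H(X):=H^{2p-1}(X,\integ(p))_\tau$. The coniveau subgroup
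\[
\coniveau^{p-1}H^{2p-1}(X,\integ(p)):=\sum_Z\ker\big(H^{2p-1}(X,\integ(p))\to H^{2p-1}(X\setminus Z,\integ(p))\big),
\]
with $Z\subseteq X$ Zariski closed of codimension at least $p-1$, determines two lattices
\[
\Lambda_W(X)\subseteq\Lambda_a(X)\subseteq H(X).
\]
The first is its image in $H(X)$, and the second is the saturation of the first. Both are Hodge structures of weight $-1$, so that
\[
J^{2p-1}_\bullet(X):=(\Lambda_\bullet(X)\otimes\real)/\Lambda_\bullet(X),\qquad \bullet\in\{W,a\},
\]
are complex tori, related by an isogeny $\alpha:J^{2p-1}_W(X)\to J^{2p-1}_a(X)$. They are the \emph{Walker intermediate Jacobian} and the \emph{algebraic intermediate Jacobian}. It is classical that they are abelian varieties, and that Griffiths' Abel--Jacobi map restricts to a surjection
\[
\psi^p:\A^p(X)\longrightarrow J_a^{2p-1}(X)
\]
compatible with correspondences; see \cite{Griffiths,Murre}. A homomorphism $\phi$ from $\A^p(X)$ to an abelian variety is \emph{regular} if $t\mapsto\phi(\Gamma_t-\Gamma_{t_0})$ is a morphism whenever $(T,t_0)$ is a pointed smooth connected variety and $\Gamma\in\CH^p(T\times X)$.

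\begin{teoalpha}[Walker \cite{Walker}]\label{T:Walker}
There is a unique homomorphism $\psi^p_W:\A^p(X)\to J^{2p-1}_W(X)$ with $\alpha\circ\psi_W^p=\psi^p$, and it is regular.
\end{teoalpha}

This is the \emph{Walker Abel--Jacobi map}. Walker obtained it from Lawson homology, Suzuki \cite{Suzuki} from Bloch--Ogus theory and extensions of mixed Hodge structures, and Achter, Casalaina-Martin and Vial \cite{ACMV} from a lifting criterion for regular homomorphisms. To keep this note self-contained, we construct it in \S\ref{SS:Walker} by integrating over chains that lie on algebraic subsets of codimension $p-1$. This can be viewed as Suzuki's construction, expressed in Griffiths' original language.

\medskip

Our main purpose is to give a short proof of the main theorem of \cite{ACMV}.

\begin{teoalpha}[Distinguished model; Achter--Casalaina-Martin--Vial]\label{T:main}
Let $K$ be any subfield of $\cx$, and $X$ a smooth projective variety over $K$. The abelian varieties $J^{2p-1}_W(X_\cx)$ and $J^{2p-1}_a(X_\cx)$ have models $J^{2p-1}_{W,X/K}$ and $J^{2p-1}_{a,X/K}$ over $K$ for which $\psi^p_W$ and $\psi^p$ are $\Aut(\cx/K)$-equivariant. These models are unique up to unique isomorphism, and $\alpha$ descends to a unique $K$-isogeny between them.
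\end{teoalpha}

The two proofs given in \cite{ACMV} are the only earlier ones we know of. Both take the assertion about $\psi^p$ from \cite[Thm.~A]{ACMVdmij}. There the model is constructed as a quotient of the Jacobian of a curve over $K$, by means of the algebraicity of the inverse Lefschetz operator in degree one and Chow's trace. Equivariance is proved on torsion cycles, using Lecomte's rigidity theorem and the Bloch map, and is then extended to all cycles; see also \cite[Thm.~9.1]{ACMVfunctor}, which completes the proof of equivariance. To reach $\psi^p_W$, the first proof in \cite{ACMV} adds a universal lifting theorem, based on Roitman's theorem and specialization to finite fields, and Suzuki's result that $\ker\psi_W^p$ is divisible. The second adds a factorization of the Bloch map through the coniveau filtration.

We use none of these results. We show first, before any model has been constructed, that the \emph{kernels} of $\psi^p$ and $\psi^p_W$ are preserved by automorphisms of $\cx$ (Proposition~\ref{P:kernel}). A cycle in the kernel is the push-forward of a divisor on some complex variety $Y$, and the class of that divisor lies in the kernel of a homomorphism from $\Pic^0(Y)$ to the intermediate Jacobian. The latter kernel is the Zariski closure of its torsion, and \'etale cohomology computes that torsion. Since $Y$ need not be defined over $K$, this applies to every cycle at once, and the torsion of Chow groups never has to be studied. Once the kernel is known to be stable, the model and the equivariance come together from a formal argument (Proposition~\ref{P:descent}). The proof is the same for $\psi^p$ and for $\psi^p_W$. Its inputs, beyond the classical facts above, are resolution of singularities, the theory of the Picard variety, Ehresmann's theorem, and the comparison of \'etale with singular cohomology.

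Several ideas come from earlier work. Descending a quotient of an abelian variety by computing the torsion of the kernel in \'etale cohomology is the method of \cite[\S2]{ACMVdmij}, applied to the coniveau lattice in \cite[\S3]{ACMV}. The closest precedent for Proposition~\ref{P:kernel} is \cite[Prop.~3.1]{ACMVnormal}, whose proof compares such torsion for two complex embeddings of a curve. There, and in \cite[\S3.4]{ACMV}, the invariance of the Abel--Jacobi kernel is derived after the descent theorem; the simplification here comes from reversing that order. Picard varieties of resolutions are used in \cite[Cor.~2.5]{Suzuki} to prove that $\psi^p_W$ is surjective.

\medskip

The proof also recovers the first application given in \cite{ACMV}.

\begin{coralpha}[Modeling coniveau integrally]\label{C:model}
In the situation of Theorem~\ref{T:main}, for every prime $\ell$ there is a canonical $\Aut(\cx/K)$-equivariant isomorphism
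\[
T_\ell J^{2p-1}_{W,X/K}\simeq \coniveau^{p-1}H^{2p-1}_{\et}(X_\cx,\integ_\ell(p))_\tau .
\]
\end{coralpha}

\subsection*{Conventions}
Varieties need not be connected. Treating components separately, we assume that $X$ has pure dimension $n$. We also assume $1\le p\le n$, since otherwise all the groups above vanish, and we put $d:=n-p$. We set $\psi^p_a:=\psi^p$, and $\bullet$ stands for either $W$ or $a$. A complex abelian variety is identified with its group of complex points.

\section{Descending homomorphisms onto abelian varieties}

Throughout this section $K$ is a subfield of $\cx$ and $G:=\Aut(\cx/K)$.

\subsection{Two elementary facts}

\begin{fct}\label{F:dense}
Every Zariski closed subgroup $B$ of a complex abelian variety is the Zariski closure of its torsion.
\end{fct}

Indeed, torsion is dense in the abelian variety $B^0$. Each coset $x+B^0$ in $B$ also contains a torsion point: choose $m>0$ with $mx\in B^0$ and $y\in B^0$ with $my=mx$, and take $x-y$.

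\begin{fct}\label{F:galois}
Let $U$ and $U'$ be varieties over $K$. A reduced closed subscheme of $U_\cx$ whose set of complex points is $G$-stable is defined over $K$. A morphism $U_\cx\to U'_\cx$ that is $G$-equivariant on complex points comes from a unique $K$-morphism.
\end{fct}

These are standard consequences of the equality $\cx^G=K$; see \cite[Ch.~16]{MilneAG}.

\subsection{A descent criterion}

\begin{pro}\label{P:descent}
Let $M$ be a $G$-module, $J$ a complex abelian variety, and $\phi:M\to J$ a group homomorphism. Suppose that:
\begin{enumerate}
\item $\ker\phi$ is $G$-stable;
\item there are an abelian variety $P$ over $K$ and a $G$-equivariant homomorphism $u:P(\cx)\to M$ such that $\phi\circ u$ is a surjective homomorphism of abelian varieties $P_\cx\to J$.
\end{enumerate}
Then $J$ has a model over $K$ for which $\phi$ is $G$-equivariant.
\end{pro}

\begin{proof}
The closed subgroup $\ker(\phi\circ u)=u^{-1}(\ker\phi)$ of $P_\cx$ is $G$-stable, so by Fact~\ref{F:galois} it comes from a $K$-subgroup $B\subseteq P$. Then $P/B$ is a model of $J$ for which $\phi\circ u$ is equivariant. By (2), any $m\in M$ can be written as $u(x)+k$ with $x\in P(\cx)$ and $k\in\ker\phi$. For $\sigma\in G$ we have $\phi(\sigma k)=0$ by (1), and so
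\[
\phi(\sigma m)=\phi(u(\sigma x))=\sigma\,\phi(u(x))=\sigma\,\phi(m).\qedhere
\]
\end{proof}

\section{The Walker Abel--Jacobi map and divisors}

In this section $X$ is a complex projective manifold.

\subsection{Algebraically trivial cycles come from divisors}
A \emph{test morphism} is a morphism $f:Y\to X$ with $Y$ smooth and projective of pure dimension $d+1$. A finite disjoint union of test morphisms is a test morphism. Divisors on $Y$ push forward to cycles of codimension $p$ on $X$, which gives a homomorphism
\[
f_*:\Pic^0(Y)=\A^1(Y)\longrightarrow\A^p(X).
\]
Since $f(Y)$ has codimension at least $p-1$, the Gysin map $f_*:H^1(Y,\integ(1))\to H(X)$ takes values in $\Lambda_W(X)$. It is a morphism of Hodge structures, so it induces homomorphisms of abelian varieties
\[
\gamma_{f,\bullet}:\Pic^0(Y)\longrightarrow J^{2p-1}_\bullet(X).
\]

\begin{lem}\label{L:divisors}
Every algebraically trivial $d$-cycle $z$ on $X$ equals $f_*D$ for some test morphism $f:Y\to X$ and some algebraically trivial divisor $D$ on $Y$. If $z$ is rationally trivial, then $D$ can be taken to be principal.
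\end{lem}

\begin{proof}
By \cite[Prop.~1.6 and Ex.~10.3.2]{Fulton}, $z$ is a sum of differences of fibers $[\Gamma_s]-[\Gamma_t]$, where $s,t$ are points of a smooth connected projective curve $C$, and $\Gamma\subseteq C\times X$ is an integral subvariety of dimension $d+1$ dominating $C$. If $z$ is rationally trivial, one can take every $C$ to be $\mathbb P^1$. By taking disjoint unions we reduce to a single summand. Let $Y\to\Gamma$ be a projective resolution, with projections $g:Y\to C$ and $f:Y\to X$. By the projection formula, $D:=g^*([s]-[t])$ satisfies $f_*D=[\Gamma_s]-[\Gamma_t]$.
\end{proof}

In particular $\A^p(X)$ is divisible, since each $\Pic^0(Y)$ is.

\subsection{Proof of Theorem~\ref{T:Walker}}\label{SS:Walker}
We first recall Griffiths' construction \cite[\S12.1]{Voisin}. Chains will be semialgebraic chains with integer coefficients, viewed as currents. They include algebraic cycles, push forward along morphisms, and compute the homology of projective algebraic sets; see \cite{HLTV}. Poincar\'e duality identifies $H(X)\otimes\real$ with
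\[
V(X):=\big(F^{d+1}H^{2d+1}(X,\cx)\big)^\vee,
\]
and $H(X)$ with the lattice of periods $\int_c$ of closed $(2d+1)$-chains $c$. More generally, if $\partial c$ is an algebraic $d$-cycle, then integrating closed forms in $F^{d+1}$ over $c$ defines an element $\int_c\in V(X)$. Its class modulo $H(X)$ is the Abel--Jacobi invariant of $\partial c$. For divisors, Abel's theorem says that this invariant is the divisor class in $\Pic^0$.

Call a $(2d+1)$-chain \emph{thin} if it is supported on a Zariski closed subset $Z\subseteq X$ of dimension at most $d+1$. Thin chains form a group. The kernel of $H^{2p-1}(X,\integ(p))\to H^{2p-1}(X\setminus Z,\integ(p))$ is the image of $H^{2p-1}_Z(X,\integ(p))\simeq H_{2d+1}(Z,\integ)$. Hence $\Lambda_W(X)$ is exactly the lattice of periods of closed thin chains.

\smallskip\noindent\emph{Existence.}
Let $z$ be an algebraically trivial $d$-cycle. We define
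\[
\psi^p_W(z):=\int_c \mod \Lambda_W(X),\qquad\text{where $c$ is a thin chain with $\partial c=z$.}
\]
Such a chain exists: write $z=f_*D$ as in Lemma~\ref{L:divisors}, choose a chain $b$ on $Y$ with $\partial b=D$, and take $c=f_*b$. Two choices of $c$ differ by a closed thin chain. Thus $\psi_W^p$ is a well-defined homomorphism to $V(X)/\Lambda_W(X)$, and it lifts the Abel--Jacobi map.

The identity $\int_{f_*b}\omega=\int_bf^*\omega$ says that $\int_{f_*b}$ is the image of $\int_b$ under the Gysin map $V(Y)\to V(X)$. By Abel's theorem on $Y$, it follows that $\psi_W^p(f_*D)=\gamma_{f,W}([D])$. Therefore $\psi^p_W$ takes values in $J^{2p-1}_W(X)$, and by Lemma~\ref{L:divisors} it vanishes on rationally trivial cycles. This gives the required lift. Composing with $\alpha$, we have moreover shown for both values of $\bullet$ that
\begin{equation}\label{E:key}
\psi^p_\bullet\circ f_*=\gamma_{f,\bullet}\quad\text{on }\Pic^0(Y),\text{ for every test morphism }f:Y\to X.
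\end{equation}

\smallskip\noindent\emph{Uniqueness.}
Two lifts differ by a homomorphism from the divisible group $\A^p(X)$ to the finite group $\ker\alpha$, and such a homomorphism is zero.

\smallskip\noindent\emph{Regularity} (not needed for Theorem~\ref{T:main}).
Let $\Gamma\in\CH^p(T\times X)$, with $T$ smooth and connected of positive dimension. The assertion is local on $T$ and independent of the base point. After shrinking $T$, compactifying it and extending $\Gamma$, we may therefore assume that $T$ is projective. By the Lefschetz hyperplane theorem, $H_1(C,\integ)\to H_1(T,\integ)$ is onto for a smooth curve $C\subseteq T$. The restriction of $\Gamma$ to $C\times X$ is represented by a cycle of dimension $d+1$, so $\Gamma_*$ maps $H_1(T,\integ)$ into $\Lambda_W(X)$. It thus induces $g:\Alb(T)\to J^{2p-1}_W(X)$. By the functoriality of $\psi^p$, the homomorphisms $\psi_W^p\circ\Gamma_*$ and $g\circ\operatorname{alb}$ on the divisible group $\A^{\dim T}(T)$ agree after composition with $\alpha$. They are therefore equal, and $t\mapsto\psi^p_W(\Gamma_t-\Gamma_{t_0})=g(\operatorname{alb}([t]-[t_0]))$ is a morphism.\qed

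\begin{rem}
A reader who takes the existence of $\psi_W^p$ as known can skip the chains. For $\bullet=a$, formula \eqref{E:key} is the functoriality of Griffiths' map. It then holds for $\bullet=W$ because $\Pic^0(Y)$ is divisible and $\ker\alpha$ is finite.
\end{rem}

\section{Descending the two Abel--Jacobi maps}

We now verify the two hypotheses of Proposition~\ref{P:descent}.

\subsection{The coniveau lattices, $\ell$-adically}
For $\sigma\in\Aut(\cx)$ and a complex variety $U$, let $U^\sigma$ be the base change of $U$ along $\sigma$. The projection $U^\sigma\to U$ is an isomorphism of schemes. It transports points, cycle classes and \'etale cohomology classes from $U$ to $U^\sigma$, and we denote all these bijections by $\sigma$. They commute with pull-backs and proper push-forwards, and on points $\sigma$ is a Zariski homeomorphism. If $U$ has a model over a field fixed by $\sigma$, then $U^\sigma=U$ and we recover the usual action.

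For smooth $U$, Artin's comparison theorem gives functorial isomorphisms $H^i(U,\integ(j))\otimes\integ_\ell\simeq H^i_\et(U,\integ_\ell(j))$, compatible with Gysin maps between smooth projective varieties; see \cite[Thm.~III.3.12]{MilneEC} and \cite[\S1]{Deligne}. The next observation is as in \cite[\S3.1]{ACMV}.

\begin{lem}\label{L:lattice}
Let $X$ be a complex projective manifold, $\sigma\in\Aut(\cx)$, and $\ell$ a prime. The isomorphism $\sigma:H(X)\otimes\integ_\ell\to H(X^\sigma)\otimes\integ_\ell$ maps $\Lambda_\bullet(X)\otimes\integ_\ell$ onto $\Lambda_\bullet(X^\sigma)\otimes\integ_\ell$.
\end{lem}

\begin{proof}
By comparison and the flatness of $\integ_\ell$, the module $\Lambda_W(X)\otimes\integ_\ell$ is the image modulo torsion of
\[
\coniveau^{p-1}H^{2p-1}_\et(X,\integ_\ell(p)):=\sum_Z\ker\big(H^{2p-1}_\et(X,\integ_\ell(p))\to H^{2p-1}_\et(X\setminus Z,\integ_\ell(p))\big).
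\]
The map $Z\mapsto Z^\sigma$ is a bijection between the closed subsets of codimension at least $p-1$ in $X$ and in $X^\sigma$. This settles the case $\bullet=W$. The case $\bullet=a$ follows by taking saturations.
\end{proof}

\subsection{The kernels are preserved by conjugation}

\begin{pro}\label{P:kernel}
Let $X$ be a complex projective manifold, $\sigma\in\Aut(\cx)$, and $z\in\A^p(X)$. If $\psi^p_\bullet(z)=0$ in $J_\bullet^{2p-1}(X)$, then $\psi^p_\bullet(\sigma z)=0$ in $J_\bullet^{2p-1}(X^\sigma)$.
\end{pro}

\begin{proof}
By Lemma~\ref{L:divisors}, $z=f_*D$ for a test morphism $f:Y\to X$ and some $D\in\Pic^0(Y)$. Then $\sigma z=f^\sigma_*(\sigma D)$. Put $\gamma:=\gamma_{f,\bullet}$ and $\gamma':=\gamma_{f^\sigma,\bullet}$. By \eqref{E:key}, applied to $f$ and to $f^\sigma$, it suffices to show that
\[
\sigma:\Pic^0(Y)\longrightarrow\Pic^0(Y)^\sigma=\Pic^0(Y^\sigma)
\]
maps $\ker\gamma$ into $\ker\gamma'$. This map is a group isomorphism and a Zariski homeomorphism. By Fact~\ref{F:dense}, we need only check the inclusion on $\ell$-primary torsion, for each prime $\ell$.

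The Kummer isomorphism $T_\ell\Pic^0(Y)\simeq H^1_\et(Y,\integ_\ell(1))$ commutes with $\sigma$, and under comparison it agrees with the identification given by the exponential sequence. Thus $T_\ell\gamma$ is the \'etale Gysin map $f_*$, viewed as a map into the submodule $T_\ell J_\bullet^{2p-1}(X)=\Lambda_\bullet(X)\otimes\integ_\ell$ of $H(X)\otimes\integ_\ell$. The same holds for $\gamma'$ and $f^\sigma$. Since Gysin maps commute with $\sigma$, Lemma~\ref{L:lattice} gives a commutative square
\begin{equation}\label{E:square}
\begin{CD}
T_\ell\Pic^0(Y) @>{T_\ell\gamma}>> \Lambda_\bullet(X)\otimes\integ_\ell\\
@V{\sigma}VV @VV{\sigma}V\\
T_\ell\Pic^0(Y^\sigma) @>{T_\ell\gamma'}>> \Lambda_\bullet(X^\sigma)\otimes\integ_\ell .
\end{CD}
\end{equation}
Tensor this square with $\rat_\ell/\integ_\ell$. For any complex abelian variety $B$ we have $T_\ell B\otimes\rat_\ell/\integ_\ell=B[\ell^\infty]$, so the rows become the restrictions of $\gamma$ and $\gamma'$ to $\ell$-primary torsion. Hence $\sigma$ maps $(\ker\gamma)[\ell^\infty]$ into $\ker\gamma'$.
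\end{proof}

\subsection{A dominating Picard variety over $K$}

\begin{lem}\label{L:dominate}
Let $X$ be a smooth projective variety over $K\subseteq\cx$. There is a $K$-morphism $h:Y_0\to X$, with $Y_0$ smooth and projective of pure dimension $d+1$, such that $\gamma_{h_\cx,\bullet}$ is surjective for both values of $\bullet$.
\end{lem}

\begin{proof}
As $\alpha$ is an isogeny, it suffices to treat $\bullet=a$. Since $\psi^p$ is surjective, Lemma~\ref{L:divisors} and \eqref{E:key} show that the images of the $\gamma_{f,a}$ cover $J_a^{2p-1}(X_\cx)$. These images are abelian subvarieties, and by taking disjoint unions we see that any two are contained in a third. One of maximal dimension is therefore the whole of $J_a^{2p-1}(X_\cx)$. Fix a test morphism $f:Y\to X_\cx$ with $\gamma_{f,a}$ surjective. This property depends only on the image of $H_{2d+1}(Y,\integ)$ in $H_{2d+1}(X_\cx,\integ)$.

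Let $\overline K$ be the algebraic closure of $K$ in $\cx$. Spread $f$ out over a smooth finitely generated $\overline K$-subalgebra $R\subseteq\cx$. We obtain a smooth projective family $\mathcal Y\to S=\Spec R$ and a $\overline K$-morphism $F:\mathcal Y\to X_{\overline K}$, such that $f$ is one of the maps $F_s:\mathcal Y_s\to X_\cx$ with $s\in S(\cx)$. The manifold $S(\cx)$ is connected, because $S$ is integral over an algebraically closed field. By Ehresmann's theorem and homotopy invariance, the image of $F_s$ in homology does not depend on $s$. So $\gamma_{F_s,a}$ is surjective for every $s$.

Take $s\in S(\overline K)$. Then $F_s$ is the base change of a morphism $Y_0\to X_L$, with $Y_0$ smooth and projective over a finite extension $L\subseteq\overline K$ of $K$. Regard $Y_0$ as a variety over $K$, and let $h$ be the composite $Y_0\to X_L\to X$. The complex variety $Y_0\times_K\cx$ contains $\mathcal Y_s$ as a union of components, on which $h_\cx$ restricts to $F_s$. Hence $\gamma_{h_\cx,a}$ is surjective.
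\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:main}
Let $h:Y_0\to X$ be as in Lemma~\ref{L:dominate}, and let $P:=\Pic^0_{Y_0/K}$. This is an abelian variety over $K$ with $P_\cx=\Pic^0(Y_0\times_K\cx)$. Since $h$ is defined over $K$, the push-forward
\[
u:=(h_\cx)_*:P(\cx)\longrightarrow\A^p(X_\cx)
\]
is $\Aut(\cx/K)$-equivariant. We apply Proposition~\ref{P:descent} to $\phi=\psi^p_\bullet$. Hypothesis (1) is Proposition~\ref{P:kernel}, and hypothesis (2) follows from \eqref{E:key} and Lemma~\ref{L:dominate}. We obtain models $J^{2p-1}_{W,X/K}$ and $J^{2p-1}_{a,X/K}$ for which $\psi^p_W$ and $\psi^p$ are equivariant. Both maps are surjective, by (2).

Since $\psi^p_W$ is surjective and $\alpha\circ\psi^p_W=\psi^p$, the isogeny $\alpha$ is equivariant. By Fact~\ref{F:galois} it descends to a unique $K$-morphism, which is an isogeny because its base change is one.

Finally, since $\psi^p_\bullet$ is surjective, any two models making it equivariant define the same action of $\Aut(\cx/K)$ on $J_\bullet^{2p-1}(X_\cx)$. By Fact~\ref{F:galois}, the identity descends to a unique $K$-isomorphism between them.\qed

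\section{An application to the coniveau filtration}

\begin{proof}[Proof of Corollary~\ref{C:model}]
As in the proof of Lemma~\ref{L:lattice}, we have canonical identifications
\[
T_\ell J^{2p-1}_{W,X/K}=\Lambda_W(X_\cx)\otimes\integ_\ell=\coniveau^{p-1}H^{2p-1}_\et(X_\cx,\integ_\ell(p))_\tau .
\]
This torsion-free module carries two actions of $\Aut(\cx/K)$, one from the model and one from \'etale cohomology. With $h$ and $P$ as in \S\ref{SS:main}, the map $T_\ell\gamma_{h_\cx,W}$ from $T_\ell P$ is equivariant for the first action by construction, and for the second by \eqref{E:square}. Its image has finite index, since $\gamma_{h_\cx,W}$ is surjective. So the two actions coincide.
\end{proof}

\end{document}
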